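\documentclass[12pt]{amsart}
\usepackage{amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\im}{im}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\UG}{{{\rm U}_q}}
\newcommand{\ot}{\otimes}
\newcommand{\lra}{\longrightarrow}
\newcommand{\bi}{{\mathbf i}}

\begin{document}

\title[The first fundamental theorem for quantum $G_2$]
{Braid eigenvalues and the first fundamental theorem of invariant theory
for ${\rm U}_q(G_2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 17B37, 16T20, 17B10}
\keywords{quantum groups, braided symmetric algebras, invariant theory,
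braid groups.}

\begin{abstract}
The first fundamental theorem of Hu and Zhang asserts that the invariants of
${\rm U}_q(G_2)$ in the braided symmetric algebra on $m$ copies of the
$7$-dimensional module are generated in degrees $2$ and $3$. We give a short
proof from semi-simplicity and the four eigenvalues of the $R$-matrix. The
braid group acts on the invariant tensors modulo the decomposable ones, and a
determinant computed in two ways shows that this quotient vanishes. No prior
description of the invariant tensors, classical or quantum, is needed.
\end{abstract}
\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}{\ }

\noindent{1.1.}
Let $V$ be the $7$-dimensional simple module for $\UG={\rm U}_q(G_2)$, and let
$\cA_m$ be the braided tensor product of $m$ copies of its quantum symmetric
algebra. The main theorem of Hu and Zhang \cite[Theorem 5.8]{HZ} is a first
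fundamental theorem (FFT) for this algebra: $\cA_m^\UG$ is generated by
quadratic elements $\Phi^{(i,j)}$ and cubic elements $\Psi^{(i,j,l)}$. It
extends to $G_2$ the theory of Lehrer, Zhang and Zhang \cite{LZZ} for the
classical types. Its commutative counterpart, due to Schwarz \cite{S}, requires
quartic generators as well. The purpose of this note is to give a short direct
proof of the quantum theorem.

\medskip
\noindent{1.2.}
The argument in \cite{HZ} starts from the fact, drawn from \cite{K,LZ,M}, that
trivalent tangles span all invariant tensors. It continues with a reduction of
these tangles to planar forests, commutation formulae for the generators, and a
case analysis of forests. It also uses a computation with the $21$ defining
relations of the quantum symmetric algebra. We use none of these results, and we
do not use Schwarz's theorem. This independence matters, because the reduction
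to planar forests fails in degree $6$ (Remark \ref{rmk:planar}).

\medskip
\noindent{1.3.}
We prove the following two statements.
\begin{enumerate}[(i)]
\item For $n\ge4$, the space $I_n$ of invariants in $V^{\ot n}$ equals its
subspace $D_n$ spanned by braided shuffles of two invariants of smaller degree
(Theorem \ref{thm:tensor}).
\item The FFT holds for every $m$ (Theorem \ref{FFT}).
\end{enumerate}
The second follows quickly from the first. So does the spanning property of
trivalent tangles (Corollary \ref{cor:span}).

\medskip
\noindent{1.4.}
Here is the idea. The eigenvalues of the braiding on $V\ot V$ are $q^2$, $-1$,
$-q^{-6}$ and $q^{-12}$. The two negative powers of $q$ belong to the summand
$V$ and the trivial summand. An invariant lying in one of these summands at two
adjacent positions comes from a smaller tensor power, so by induction it lies in
$D_n$. Hence the braid generators act on $I_n/D_n$ with eigenvalues $q^2$ and
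$-1$ only. But a certain product of the generators acts on $I_n$ by $q^{-24}$.
Taking determinants gives $I_n/D_n=0$.

\medskip
\noindent{1.5.}
Several ingredients have precedents. The passage from invariant tensors to
$\cA_m$, and the use of a skein relation to switch crossings, come from
\cite{LZZ,HZ}. Our initial case $n=4$ is the observation of \cite{HZ} that the
quartic invariants arise from $q$-commutators of quadratic ones. We derive it
from the distinctness of the eigenvalues, as Morrison \cite{M} does for the
corresponding statement about $\End_\UG(V\ot V)$. Discarding what comes from
smaller tensor powers in order to reach a Hecke algebra is familiar from
\cite{BW,W}; for classical $G_2$, compare the version of Weyl's construction in
\cite{HuZ}. Taking determinants of a braid identity is Vafa's method \cite{V,E},
and Martirosyan and Wenzl \cite{MW} use it to constrain braid eigenvalues in
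categories of type $G_2$. The contribution of this note is to show that the
braid group acts on $I_n/D_n$, and to apply that method to this quotient.

\medskip
The ground field is $\KK=\CC(q)$, and $[1,n]$ stands for $\{1,\dots,n\}$.

\section{Background material}

\subsection{The standard module and its braiding}
All modules are direct sums of finite dimensional $\UG$-modules of type
${\bf 1}$. We write $V_\lambda$ for the simple module of highest weight
$\lambda$, and $\lambda_1,\lambda_2$ for the fundamental weights, so that
$V=V_{\lambda_1}$ and $V_0=\KK$. Short roots have squared length $2$. We take
two standard facts as known.

\begin{enumerate}[(A)]
\item Modules are semi-simple, and $\End_\UG(V_\lambda)=\KK$. The universal
$R$-matrix defines a braiding, that is, isomorphisms
$\check R_{M,N}:M\ot N\to N\ot M$ which are natural in $M$ and $N$ and satisfy
the hexagon identities. See \cite[Chapters 5 and 7]{J}.
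\item The module $V$ is self dual, and
$V\ot V=V_{2\lambda_1}\oplus V_{\lambda_2}\oplus V_{\lambda_1}\oplus V_0$. If
$P[\lambda]$ denotes the projection onto $V_\lambda$, then
$\sigma:=\check R_{V,V}$ is given by
\begin{equation}\label{eq:spec}
\sigma=q^2P[2\lambda_1]-P[\lambda_2]-q^{-6}P[\lambda_1]+q^{-12}P[0].
\end{equation}
This is the usual formula $\pm q^{(\lambda,\lambda+2\rho)/2-12}$ for the
eigenvalues, where $(\lambda,\lambda+2\rho)=28,24,12,0$ respectively. See, e.g.,
\cite{LZ}.
\end{enumerate}

Put $I_n=(V^{\ot n})^\UG$. Fix a non-zero $c\in I_2$, which we also view as a
morphism $\KK\to V\ot V$, and a non-zero morphism $\gamma:V\to V\ot V$. Both are
unique up to scalars. Since $V$ is simple and self dual, $c$ is a coevaluation
map. Thus, for any module $M$, we have bijections
\begin{align}
\Hom_\UG(V,M)&\lra(M\ot V)^\UG, & f&\mapsto(f\ot\id)(c),\label{eq:bend1}\\
\End_\UG(V\ot V)&\lra I_4, & f&\mapsto(\id\ot f\ot\id)(c\ot c).\label{eq:bend2}
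\end{align}

For a morphism $f$ between tensor powers of $V$, we write
$f_k=\id^{\ot(k-1)}\ot f\ot\id\ot\cdots\ot\id$. So the $\sigma_k$ are the braid
generators, $\gamma_k$ splits the $k$-th tensor factor into two, and $c_k$
inserts $c$ in positions $k$ and $k+1$.

\subsection{The braided symmetric algebras}
Let $\wedge_q^2V=V_{\lambda_2}\oplus V_{\lambda_1}\subset V\ot V$, and let
$\tau:T(V)\to S_q(V)$ be the quotient of the tensor algebra by the ideal which
$\wedge_q^2V$ generates. The graded $\UG$-module algebra $\cA_m$ is
$S_q(V)^{\ot m}$, where the product is formed by using $\check R$ to interchange
tensor factors.

For $v\in V$, let $v^{(i)}$ be its copy in the $i$-th factor of $\cA_m$. Each
word $\bi=(i_1,\dots,i_n)\in[1,m]^n$ gives a module map
\[
V^{\ot n}\lra\cA_m,\quad t\mapsto t^\bi,\qquad
(v_1\ot\cdots\ot v_n)^\bi=v_1^{(i_1)}\cdots v_n^{(i_n)}.
\]
The images of these maps for weakly increasing words span $\cA_m$. By the
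definition of the product,
\begin{equation}\label{eq:rel}
\begin{aligned}
t^{(i,i)}&=0 &&\text{for } t\in\wedge_q^2V,\\
t^{(j,i)}&=(\sigma t)^{(i,j)} &&\text{for } t\in V\ot V \text{ and } i<j.
\end{aligned}
\end{equation}
Set $\Psi=(\gamma\ot\id)(c)\in I_3$ and $\Phi^{(i,j)}=c^{(i,j)}$. Up to non-zero
scalars, $\Phi^{(i,j)}$ and $\Psi^{(i,j,l)}$ are the invariants denoted by the
same symbols in \cite{HZ}.

\section{Reordering in braided symmetric algebras}

The second relation in \eqref{eq:rel} extends to $i=j$, up to a scalar, if we
work modulo
\[
J=\sum_{i=1}^m\Phi^{(i,i)}\cA_m .
\]

\begin{lemma}\label{lem:J}
The right ideal $J$ is two-sided. If $i_k\ge i_{k+1}$, and $\bi'$ is obtained
from $\bi$ by exchanging these two letters, then for all $t\in V^{\ot n}$,
\begin{equation}\label{eq:swap}
(\sigma_kt)^{\bi'}\equiv q^{2\delta_{i_k,i_{k+1}}}\,t^\bi\pmod J.
\end{equation}
\end{lemma}

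\begin{proof}
From \eqref{eq:spec} we read off
\begin{align}
\im(\sigma^{\pm1}-q^{\pm2})&\subseteq\wedge_q^2V+\KK c,\label{eq:lin}\\
\im(\sigma+q^{-10}\sigma^{-1}-q^2-q^{-12})&\subseteq\wedge_q^2V.\label{eq:quad}
\end{align}
For $v\in V$, naturality of the braiding gives
\begin{equation}\label{eq:slide}
\sigma_2\sigma_1(v\ot c)=c\ot v,\qquad \sigma_1\sigma_2(c\ot v)=v\ot c.
\end{equation}
By \eqref{eq:rel}, it follows that $v^{(j)}$ commutes with $\Phi^{(i,i)}$ for
$j\ne i$. For $j=i$, we work in $S_q(V)$ and put $\Phi=\tau(c)$. Using
\eqref{eq:quad}, \eqref{eq:slide} and \eqref{eq:lin} in turn, we obtain
\begin{align*}
(q^2+q^{-12})\Phi v
&=\tau\big((\sigma_2+q^{-10}\sigma_2^{-1})(c\ot v)\big)\\
&=\tau\big((\sigma_1^{-1}+q^{-10}\sigma_1)(v\ot c)\big)
\ \in\ (q^{-2}+q^{-8})\,v\Phi+\Phi V.
\end{align*}
Hence $v\Phi\in\Phi V$, and $J$ is two-sided. Now \eqref{eq:swap} follows from
\eqref{eq:rel} if $i_k>i_{k+1}$, and from \eqref{eq:lin} if $i_k=i_{k+1}$.
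\end{proof}

\section{Invariant tensors for ${\rm U}_q(G_2)$}

\subsection{Braided shuffles}
For $S=\{s_1<\dots<s_r\}\subseteq[1,n]$, define
\[
\beta_S=(\sigma_{s_1-1}\cdots\sigma_1)(\sigma_{s_2-1}\cdots\sigma_2)\cdots
(\sigma_{s_r-1}\cdots\sigma_r),
\]
where the $j$-th bracket is empty if $s_j=j$. This braid carries the first $r$
strands across the others to the positions in $S$, preserving the order within
each group. If $k=s_j<n$ and $k+1\notin S$, then $\sigma_k$ commutes with the
first $j-1$ brackets, so
\begin{equation}\label{eq:step}
\sigma_k\beta_S=\beta_{(S\setminus\{k\})\cup\{k+1\}}.
\end{equation}
By a \emph{shuffle} of degree $n$ we mean a tensor
\[
a*_Sb:=\beta_S(a\ot b),\qquad a\in I_r,\quad b\in I_{n-r},\quad 0<r=|S|<n.
\]
Let $D_n\subseteq I_n$ be the span of the shuffles of degree $n$.

\begin{lemma}\label{lem:shuffle}
Let $u=a*_Sb$ be a shuffle.
\begin{enumerate}
\item $c_kw=c*_{\{k,k+1\}}w$ for every invariant tensor $w$ of positive degree.
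\item Each $\gamma_ku$ is a shuffle.
\item For each $k$, at least one of $\sigma_ku$ and $\sigma_k^{-1}u$ is a
shuffle.
\end{enumerate}
\end{lemma}

\begin{proof}
The braid $\beta_S$ makes sense with arbitrary modules on its strands, and is
natural in each of them. If both or neither of $k,k+1$ belong to $S$, the
hexagon identities allow us to regard the strands ending at $k$ and $k+1$ as a
single strand labelled by $V\ot V$. So we may slide $c$, $\gamma$ or $\sigma$
along such a strand.

Sliding $c$ gives (1). Sliding $\gamma$ shows that $\gamma_ku$ has the form
$(\gamma_la)*_Tb$ if $k\in S$, and $a*_T(\gamma_lb)$ otherwise, for suitable $l$
and $T$. This is (2). Likewise $\sigma_ku$ has the form $(\sigma_la)*_Sb$ or
$a*_S(\sigma_lb)$ if both or neither of $k,k+1$ belong to $S$. Finally,
\eqref{eq:step} shows that $\sigma_ku$ is a shuffle if only $k$ belongs to $S$,
and that $\sigma_k^{-1}u$ is a shuffle if only $k+1$ does.
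\end{proof}

\subsection{Decomposability of invariant tensors}
The next theorem is the heart of the proof.

\begin{theorem}\label{thm:tensor}
$I_n=D_n$ for all $n\ge4$.
\end{theorem}

\begin{proof}
We use induction on $n$.

\smallskip
\noindent{\em a). The case $n=4$}.
As $q^2$, $-1$ and $-q^{-6}$ are distinct, \eqref{eq:spec} and the Vandermonde
determinant show that $\id,\sigma,\sigma^{-1},P[0]$ form a basis of
$\End_\UG(V\ot V)$. By \eqref{eq:bend2}, $I_4$ is therefore spanned by
\[
c\ot c,\qquad\sigma_2(c\ot c),\qquad\sigma_2^{-1}(c\ot c),\qquad
P[0]_2(c\ot c).
\]
By Lemma \ref{lem:shuffle}(1), $c\ot c=c*_{\{1,2\}}c=c*_{\{3,4\}}c$. By
\eqref{eq:step}, the next two tensors are then $c*_{\{1,3\}}c$ and
$c*_{\{2,4\}}c$. The last lies in $c_2I_2\subseteq D_4$, since $P[0]$ factors
through $c$. Hence $I_4=D_4$.

\smallskip
\noindent{\em b). The braid group acts on $I_n/D_n$}.
Let $n\ge5$, and assume that $I_{n-1}=D_{n-1}$. The morphism
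$(\sigma-q^2)(\sigma+1)$ is a linear combination of $P[0]$ and $P[\lambda_1]$,
which factor through $c$ and $\gamma$ respectively. Parts (1) and (2) of Lemma
\ref{lem:shuffle} thus give
\begin{equation}\label{eq:hecke}
(\sigma_k-q^2)(\sigma_k+1)I_n\subseteq c_kI_{n-2}+\gamma_kI_{n-1}
\subseteq D_n,\qquad 1\le k<n.
\end{equation}
Let $u$ be a shuffle of degree $n$. Applying \eqref{eq:hecke} to
$\sigma_k^{-1}u\in I_n$, we find that $\sigma_ku-q^2\sigma_k^{-1}u\in D_n$. One
of the two terms lies in $D_n$ by Lemma \ref{lem:shuffle}(3), hence both do. So
$\sigma_k$ acts on $Q=I_n/D_n$. By \eqref{eq:hecke}, its eigenvalues there
belong to $\{q^2,-1\}$, whence
\begin{equation}\label{eq:det}
\det(\sigma_k|_Q)=\pm q^{2e_k}\quad\text{for some integer } e_k\ge0.
\end{equation}

\smallskip
\noindent{\em c). The quotient is zero}.
Put $M=V^{\ot(n-1)}$, and consider
\[
Y=\check R_{V,M}\check R_{M,V}
=(\sigma_{n-1}\cdots\sigma_1)(\sigma_1\cdots\sigma_{n-1}).
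\]
By \eqref{eq:bend1}, any $t\in I_n$ equals $(f\ot\id)(c)$ for some morphism
$f:V\to M$. Naturality of the braiding gives
$Yt=(f\ot\id)(\sigma^2c)=q^{-24}t$. Comparing with \eqref{eq:det}, we obtain
\[
q^{-24\dim Q}=\det(Y|_Q)=q^{4(e_1+\dots+e_{n-1})}.
\]
The exponent on the right is non-negative, so $\dim Q=0$.
\end{proof}

\section{Invariant theory of ${\rm U}_q(G_2)$}

\subsection{The first fundamental theorem}
We can now prove the theorem stated by Hu and Zhang.

\begin{theorem}[FFT]\label{FFT}
For every $m$, the elements $\Phi^{(i,j)}$ $(1\le i\le j\le m)$ and
$\Psi^{(i,j,l)}$ $(1\le i<j<l\le m)$ generate the algebra $\cA_m^\UG$.
\end{theorem}

\begin{proof}
Let $B\subseteq\cA_m^\UG$ be the subalgebra which they generate. By
semi-simplicity, a surjective module map is surjective on invariants. Hence the
invariants of degree $n$ in $\cA_m$ are spanned by the $t^\bi$ with $t\in I_n$
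and $\bi$ weakly increasing. We show that $t^\bi\in B$ by induction on $n$.

We have $I_0=\KK$, $I_1=0$ and $I_2=\KK c$. By \eqref{eq:bend1}, $I_3$ is one
dimensional. It is spanned by $\Psi\in\wedge_q^2V\ot V$, and also by
$(\id\ot\gamma)(c)\in V\ot\wedge_q^2V$, so $\Psi^{(i,j,l)}=0$ if $i=j$ or $j=l$.
This settles the cases $n\le3$.

For $n\ge4$, Theorem \ref{thm:tensor} allows us to assume that $t=a*_Sb$. Let
$\mathbf j$ and $\mathbf l$ be the subwords of $\bi$ indexed by $S$ and by its
complement. Start from $(a\ot b)^{\mathbf j\mathbf l}=a^{\mathbf j}b^{\mathbf l}$,
and apply the crossings of $\beta_S$ one at a time. Each moves a letter $i_s$
with $s\in S$ to the right past a letter $i_{s'}$ with $s'<s$. As
$i_s\ge i_{s'}$, the congruence \eqref{eq:swap} applies at every step. Therefore,
for some integer $e\ge0$,
\[
z:=t^\bi-q^{2e}a^{\mathbf j}b^{\mathbf l}\in J.
\]
The map $(z_1,\dots,z_m)\mapsto\sum_i\Phi^{(i,i)}z_i$ is a module map from
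$\cA_m^{\oplus m}$ onto $J$, and $z$ is an invariant of degree $n$. So
$z=\sum_i\Phi^{(i,i)}z_i$ with invariants $z_i$ of degree $n-2$. By the induction
hypothesis, $a^{\mathbf j}$, $b^{\mathbf l}$ and the $z_i$ lie in $B$. Hence so
does $t^\bi$.
\end{proof}

\subsection{Comments}
Iterating Theorem \ref{thm:tensor} also gives a spanning set.

\begin{corollary}\label{cor:span}
The space $I_n$ is spanned by the tensors $\beta(t_1\ot\cdots\ot t_r)$ of degree
$n$, where each $t_j$ is $c$ or $\Psi$, and $\beta$ is a braid. Their images
under the maps $t\mapsto t^\bi$, for all $n$ and all weakly increasing $\bi$,
span $\cA_m^\UG$.
\end{corollary}

In pictures, these tensors are trivalent forests with at most one vertex in each
component, drawn with crossings. By duality, every morphism between tensor powers
of $V$ is then a linear combination of trivalent tangles. This recovers the
fullness statement \cite[Theorem 4.4(2)]{HZ}, which is quoted there from
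\cite{LZ,M}.

\begin{remark}\label{rmk:planar}
Theorems 4.10 and 5.6 of \cite{HZ} assert that forests \emph{without} crossings
already span. They need to be amended, for example as in Corollary
\ref{cor:span}. Indeed, the simple modules of dimensions $1,7,14,27,64,77$ occur
in $V^{\ot3}$ with multiplicities $1,4,2,3,2,1$, so $\dim I_6=35$. On the other
hand, six points have $5,3,6,1$ non-crossing partitions of types
$(2,2,2),(3,3),(4,2),(6)$ respectively, and there are $1,1,2,14$ planar trivalent
trees on $2,3,4,6$ given leaves. So there are only $5+3+6\cdot2+14=34$ planar
forests with six end points. They cannot span $I_6$, which is the multilinear part
of $\cA_6^\UG$. The remaining element of Kuperberg's basis \cite{K} is the
hexagon.
\end{remark}

\begin{remark}
Beyond (A) and (B), the only property of $q$ used above is that it is not a root
of unity. The proof therefore also applies over $\CC$ when $q$ is any non-zero
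complex number of infinite order.
\end{remark}

\end{document}
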